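\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Stable FBMH for $n\leq14$]{Stable free boundary minimal hypersurfaces in $\B^{n+1}$ for $n\leq 14$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $2\leq n\leq14$ the closed Euclidean unit ball $\B^{n+1}$ admits no complete two-sided stable free boundary minimal immersion of dimension $n$. More precisely, the intrinsic diameter of a complete two-sided free boundary minimal hypersurface is at most a universal constant times its Morse index. Nonexistence was previously known for $n\leq6$.
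\end{abstract}

\maketitle

\section{Introduction}

Stability places strong restrictions on a complete minimal hypersurface. For a two-sided minimal immersion $M^n\to X^{n+1}$ with unit normal $\nu$ and second fundamental form $A$, stability is the requirement that
\[
\int_M\bigl(|A|^2+\Ric_X(\nu,\nu)\bigr)\varphi^2\leq\int_M|\nabla\varphi|^2
\]
for all compactly supported $\varphi$. If $\Ric_X>0$, a constant test function excludes closed examples, but noncompact ones are much harder to exclude. In the round sphere $\Sph^{n+1}$, complete minimal hypersurfaces of finite index are compact for $n\leq5$ by Catino, Mastrolia and Roncoroni \cite{CMR}, and for $n=6$ by Wang \cite{Wang}.

The Euclidean counterpart is the stable Bernstein problem. A complete two-sided stable minimal hypersurface in $\R^{n+1}$ is now known to be flat for $n\leq6$; see \cite{FCS,dCP,Pog} for surfaces and \cite{CL,CMR,CLMS,Maz,HLW} for $3\leq n\leq6$. This gives a priori curvature bounds for stable hypersurfaces in those dimensions. For $n\geq7$ both flatness and the curvature bounds fail \cite{BDG}.

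We are concerned with free boundary minimal immersions
\[
F:(M^n,\p M)\longrightarrow(\B^{n+1},\Sph^n),
\]
that is, minimal immersions into the closed unit ball which meet the sphere orthogonally along $\p M$. We always take $M$ connected, and we call it complete if it is complete as a metric space, with its boundary points included. The immersion need not be proper. The second variation of area is
\begin{equation}\label{eq:Q}
Q(\varphi)=\int_M\bigl(|\nabla\varphi|^2-|A|^2\varphi^2\bigr)-\int_{\p M}\varphi^2 .
\end{equation}
A relatively open set $\Omega\subset M$ is \emph{stable} if $Q(\varphi)\geq0$ for all Lipschitz $\varphi$ with compact support in $\Omega$. Such a function need not vanish on $\p M$. The Morse index $\ind(M)$ is the supremum of the dimensions of spaces of compactly supported functions on which $Q$ is negative definite.

Complete stable examples were excluded by Carlotto and Franz \cite{CF} in $\B^3$, by Wu \cite{Wu} in $\B^4$, and by Hong and Wu \cite{HW} in $\B^5$ and $\B^6$. The best earlier result is the following.

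\begin{theorem}[Li--Ruan \cite{LR}]
For $3\leq n\leq6$, a complete two-sided free boundary minimal hypersurface of finite index in $\B^{n+1}$ is compact. In particular, none is stable.
\end{theorem}

Two methods have been used in higher dimensions. Hong and Wu bound the volume growth of $M$ by means of free boundary $\mu$-bubbles. Li and Ruan use integral estimates for a harmonic potential, which in $\B^7$ they combine with the identities of Simons and Bianchi. Both methods need the curvature bounds coming from the stable Bernstein theorem, which are not available for $n\geq7$.

Nelli and Pontuale \cite{NP} removed this dependence in a neighbouring problem. They proved a weighted Caccioppoli inequality on stable hypersurfaces of constant mean curvature in $\R^{n+1}$, without boundary, and used it to answer do Carmo's question for $n\leq11$. Their argument is our starting point.

The main result of this paper is the following.

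\begin{theorem}\label{thm:main}
There is a universal constant $R_0$ with the following property. Let $2\leq n\leq14$, and let $M^n\to\B^{n+1}$ be a complete two-sided free boundary minimal immersion. Then no intrinsic ball of radius $R_0$ in $M$ is stable, and
\[
\diam(M)\leq 2R_0\ind(M).
\]
In particular, $M$ is not stable, and it is compact if its index is finite.
\end{theorem}

No curvature bound, volume bound or embeddedness is assumed. The natural conjecture is that the theorem holds for every $n$. We do not prove this: the cases $n\geq15$ remain open, and we do not claim that $14$ is optimal.

Theorem \ref{thm:main} follows from a local estimate of the same form as Cheng's eigenvalue bound under nonnegative Ricci curvature \cite{Cheng}. Write $B_R(p)$ for an open intrinsic ball in $M$. Let $\lambda_1(\Omega)$ be the infimum of $\int|\nabla\varphi|^2/\int\varphi^2$ over nonzero Lipschitz functions with compact support in $\Omega$.

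\begin{theorem}\label{thm:eigen}
Let $2\leq n\leq14$. Let $M^n$ be a complete two-sided minimal immersion, either with free boundary in $\B^{n+1}$, or without boundary in $\R^{n+1}$ or $\Sph^{n+1}$. If $B_R(p)$ is stable, then
\[
\lambda_1(B_R(p))\leq C_0R^{-2},
\]
where $C_0$ is a universal constant.
\end{theorem}

The same estimate extends the spherical results of \cite{CMR,Wang} in the minimal case.

\begin{corollary}\label{cor:other}
Let $2\leq n\leq14$, and let $M^n$ be a complete two-sided minimal immersion without boundary.
\begin{enumerate}
\item If $M\to\Sph^{n+1}$, then $\diam(M)\leq2R_0\ind(M)$.
\item If $M\to\R^{n+1}$ has finite index, then its image is unbounded.
\end{enumerate}
\end{corollary}

Let us outline the proof. Given a positive function $G$ satisfying the Neumann condition, put $v=-\nabla\log G$. We test stability with a cutoff of $G^{1/2}(|A|^2+\frac13|v|^2)^{1/2}$, and add weighted forms of the Simons, Bochner and contracted Bianchi identities. The use of these identities with such a weight comes from \cite{HLW,Wang,LR,NP}. The form of the test function, the form of the resulting inequality (Proposition \ref{prop:cacc}) and the absorption of the cutoff errors are taken from \cite{NP}. On the unit sphere all the boundary terms have the favourable sign.

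The step that takes us beyond dimension eleven is the choice of multipliers. In \cite{NP} they do not depend on $v$. Here they are functions of the ratio $|A|/|v|$, and Simons' identity receives less weight where this ratio is small. Differentiating the multipliers creates new terms, and we couple them so that the leading new term is a positive multiple of $|\nabla\log(|A|/|v|)|^2$. Together with a Kato inequality that depends on the principal direction, this reduces the problem to the positivity of two explicit polynomials in one variable.

Finally, we take $G$ to be a first eigenfunction on a single stable ball. Comparing its mass with its flux relates the first eigenvalues of concentric balls, and an iteration gives Theorem \ref{thm:eigen}. Since stability in $\B^{n+1}$ bounds $\lambda_1$ from below, the radius of a stable ball is bounded.

\vskip.2cm
Section \ref{sec:id} collects the divergence identities and defines the multipliers. Section \ref{sec:alg} proves the pointwise inequality, which is the only place where $n\leq14$ is used. Section \ref{sec:eig} contains the integral estimate and the proof of Theorem \ref{thm:eigen}. In Section \ref{sec:proof} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:other}. The two polynomial inequalities are checked in the appendix.

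\section{Weighted Divergence Identities}\label{sec:id}

Let $M^n$ be as in Theorem \ref{thm:eigen}. Let $\kappa\in\{0,1\}$ be the ambient sectional curvature and $\eta$ the outward conormal of $\p M$. In all three settings, a stable set $\Omega$ satisfies
\begin{equation}\label{eq:stab}
\int_M|A|^2\varphi^2\leq\int_M|\nabla\varphi|^2
\end{equation}
for Lipschitz $\varphi$ with compact support in $\Omega$. The letters $C$ and $\eps$ denote positive universal constants, which may change from line to line.

\subsection{Interior identities}
Let $G$ be a smooth positive function on a relatively open set $\Omega\subset M$, with
\begin{equation}\label{eq:G}
\Delta G=zG\quad\text{in }\Omega,\qquad \p_\eta G=0\quad\text{on }\Omega\cap\p M,
\end{equation}
where $z$ is a smooth function. Set
\begin{gather*}
v=-\nabla\log G,\qquad W=\nabla v,\qquad T=\nabla A,\qquad a=|A|,\qquad b=|v|,\\
\xi=\tfrac12\nabla a^2,\qquad U=A^2-\tfrac{a^2}{14}I.
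\end{gather*}
The number $14$ in the definition of $U$ is used for every $n$. The tensor $W$ is symmetric, with $\tr W=b^2-z$. By the Codazzi equation, $T$ is totally symmetric and trace-free, and $\xi_l=\sum_{i,j}A_{ij}T_{ijl}$. For a vector field $X$ we write
\[
\dive_GX=G^{-1}\dive(GX)=\dive X-\langle X,v\rangle .
\]

\begin{lemma}\label{lem:id}
We have $\dive_Gv=-z$, and
\begin{align*}
\dive_G\xi&=|T|^2-a^4-\langle\xi,v\rangle+n\kappa a^2,\\
\dive_G(Wv+zv)&=|W|^2-|Av|^2+W(v,v)-z^2+(n-1)\kappa b^2,\\
\dive_G(Uv)&=\langle U,W\rangle+\tfrac67\langle\xi,v\rangle-U(v,v).
\end{align*}
\end{lemma}

\begin{proof}
The formula for $\dive_Gv$ restates $\tr W=b^2-z$. The formula for $\dive_G\xi$ is Simons' identity \cite{Sim}. Next, $Wv=\frac12\nabla b^2$, so Bochner's formula gives
\[
\dive(Wv)=|W|^2+\Ric(v,v)+2W(v,v)-\langle v,\nabla z\rangle .
\]
Here $\Ric=(n-1)\kappa I-A^2$ by the Gauss equation, and $\dive_G(zv)=\langle v,\nabla z\rangle-z^2$. Finally, the Codazzi equation gives $\dive(A^2)=\xi$. Hence $\dive U=\frac67\xi$, which proves the last identity.
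\end{proof}

\subsection{Boundary identities}

\begin{lemma}\label{lem:bdry}
Along $\Omega\cap\p M$,
\[
\langle v,\eta\rangle=\langle Uv,\eta\rangle=0,\qquad
\langle Wv,\eta\rangle=-b^2,\qquad
\langle\xi,\eta\rangle=-a^2-nA(\eta,\eta)^2 .
\]
\end{lemma}

\begin{proof}
On $\p M$ we have $\eta=F$, so $\nabla_e\eta=e$ for every $e$ tangent to $\p M$. By \eqref{eq:G}, $v$ is tangent to $\p M$. Differentiating $\langle v,\eta\rangle=0$ in the direction $v$ gives $\langle Wv,\eta\rangle=-b^2$.

Let $e_1,\dots,e_{n-1}$ be an orthonormal frame of $\p M$. Differentiating $\langle\nu,F\rangle=0$ along $\p M$ gives $A(e_i,\eta)=0$. Thus $\eta$ is an eigenvector of $A$ and of $U$, and $\langle Uv,\eta\rangle=0$. Differentiating once more, and using the symmetry of $T$, we get
\[
T(e_i,e_j,\eta)=\delta_{ij}A(\eta,\eta)-A(e_i,e_j).
\]
Since $A$ and $T$ are trace-free, $T(\eta,\eta,\eta)=-nA(\eta,\eta)$. Contracting with $A$ gives the last formula.
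\end{proof}

\subsection{The multipliers}
For a function of $r=a^2/b^2$, a dot denotes the operator $2r\,\frac{d}{dr}$. Define
\begin{equation}\label{eq:mult}
\begin{gathered}
w=\frac r{r+2},\qquad k=\frac{12}{25},\qquad
\omega=\frac{7-3(1-w)^2}8,\qquad L=\frac{23}{20}-\frac34w^2,\\
m=\frac1{10}+\frac r5+\frac{w+w^2}4,\qquad
2\psi=\Bigl(\omega-1+\frac{12}7kL\Bigr)r+m-\frac{11}{13}L-\frac13 .
\end{gathered}
\end{equation}
Both $\omega$ and $L$ are positive. Since $\dot w=2w(1-w)$, they are coupled by
\begin{equation}\label{eq:theta}
r\dot\omega=-\dot L=\theta,\qquad\text{where}\quad\theta:=3w^2(1-w)=\frac{6r^2}{(r+2)^3}.
\end{equation}
The functions $\omega$, $L$ and $\Psi:=b^2\psi$ are smooth in $(A,v)\neq(0,0)$, and homogeneous of degrees $0$, $0$ and $2$. Put
\begin{equation}\label{eq:X}
f=\bigl(a^2+\tfrac13b^2\bigr)^{1/2},\qquad
X=\omega\xi+L\,(Wv+zv-2kUv)+\Psi v,
\end{equation}
with $X=0$ where $A$ and $v$ both vanish. Each term of $X$ is a smooth tensor contracted with a function of $(A,v)$ that is homogeneous of degree at least one and smooth away from the origin. Hence $X$ is locally Lipschitz, and so is $f$.

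Testing \eqref{eq:stab} with $G^{1/2}f$ leads to the integrand
\begin{equation}\label{eq:J}
J:=a^2f^2-\bigl|\nabla f-\tfrac12fv\bigr|^2
=\bigl(a^2-\tfrac14b^2\bigr)f^2+\bigl\langle\xi+\tfrac13Wv,v\bigr\rangle-\frac{|\xi+\frac13Wv|^2}{f^2}.
\end{equation}
Where $a,b>0$, write
\[
x=\xi/a^2=\nabla\log a,\qquad y=Wv/b^2=\nabla\log b.
\]
Then $\nabla\phi=\dot\phi\,(x-y)$ for any function $\phi$ of $r$. Lemma \ref{lem:id} and \eqref{eq:theta} give
\begin{equation}\label{eq:master}
J+\dive_GX=\cE+\kappa\bigl(n\omega a^2+(n-1)Lb^2\bigr)\geq\cE,
\end{equation}
where
\begin{equation}\label{eq:E}
\begin{aligned}
\cE={}&J+\omega\bigl(|T|^2-a^4-\langle\xi,v\rangle\bigr)+L\bigl(|W|^2-|Av|^2+W(v,v)\bigr)\\
&-2kL\bigl(\langle U,W\rangle+\tfrac67\langle\xi,v\rangle-U(v,v)\bigr)\\
&+\theta\bigl\langle x-y,\ b^2(x-y)+2kUv\bigr\rangle
+b^2\bigl\langle\dot\psi\,(x-y)+2\psi y,\ v\bigr\rangle\\
&-z\bigl(Lz+\Psi+\theta\langle x-y,v\rangle\bigr).
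\end{aligned}
\end{equation}
We regard $\cE$ as an algebraic function of $(A,v,T,W)$, with $z=b^2-\tr W$. It is a polynomial of degree two in $(T,W)$. Since the multipliers are smooth, its coefficients extend continuously to all $(A,v)\neq(0,0)$, and \eqref{eq:master} holds at all such points. The coefficients of the terms of degree $j$ in $(T,W)$ are homogeneous of degree $4-2j$ in $(A,v)$.

\section{The Pointwise Inequality}\label{sec:alg}

The purpose of this section is to prove the following algebraic statement.

\begin{proposition}\label{prop:alg}
Let $n\leq14$ and $(A,v)\neq(0,0)$. If $\tr W=b^2$, then
\[
\cE\geq\eps\,(a^4+b^4).
\]
\end{proposition}

Extending $A,v,T,W$ by zero to $\R^{14}$ preserves their symmetries and traces, and does not change $\cE$. We therefore assume $n=14$ throughout the section.

\subsection{Estimates for trace-free tensors}
Let $A\neq0$, and work in an orthonormal eigenbasis of $A$. Denote the eigenvalues of $A$ by $\mu_i$ and those of $U$ by $a^2\sigma_i$, so that $\mu_i^2=a^2(\sigma_i+\frac1{14})$.

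\begin{lemma}\label{lem:tensor}
The following inequalities hold.
\begin{enumerate}
\item $|Y|^2\geq\frac{14}{13}|Ye|^2$ for every trace-free symmetric $Y$ and every unit vector $e$. In particular, $-\frac1{14}\leq\sigma_i\leq\frac67$.
\item $|U|^2\leq\frac{72}{91}a^4$.
\item $\displaystyle|T|^2\geq\sum_i\frac{24\,\xi_i^2}{(9+14\sigma_i)\,a^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), each eigenvalue of $Y$ is minus the sum of the other thirteen, and we apply the Cauchy--Schwarz inequality.

For (2), Okumura's inequality \cite{Oku} states that $|\sum h_i^3|\leq\frac{12}{\sqrt{182}}|h|^3$ on the hyperplane $\{\sum h_i=0\}\subset\R^{14}$. By Banach's theorem \cite{Ban}, a symmetric trilinear form on a Euclidean space has the same norm as its cubic form. Both $(\mu_i)$ and $(a^2\sigma_i)$ lie in this hyperplane, so
\[
|U|^2=\sum_i(a^2\sigma_i)\,\mu_i\,\mu_i\leq\frac{12}{\sqrt{182}}\,|U|\,a^2 .
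\]

Part (3) is a directional form of the refined Kato inequality of \cite{SSY}. For a vector $e$, the symmetrization of $A\otimes e$ has squared norm $\frac13a^2|e|^2+\frac23|Ae|^2$ and trace $\frac23Ae$. Removing its trace part lowers the squared norm by $\frac3{n+2}|\frac23Ae|^2=\frac1{12}|Ae|^2$. As $T$ is symmetric and trace-free,
\[
\langle\xi,e\rangle^2=\langle T,A\otimes e\rangle^2\leq|T|^2\Bigl(\frac13a^2|e|^2+\frac7{12}|Ae|^2\Bigr)
=|T|^2a^2\sum_i\frac{9+14\sigma_i}{24}\,e_i^2 .
\]
Now choose $e_i=\xi_i/(9+14\sigma_i)$.
\end{proof}

\subsection{Reduction to a scalar inequality}
For $r>0$, $\sigma\in[-\frac1{14},\frac67]$ and real numbers $x,y$, define
\begin{equation}\label{eq:q}
\begin{aligned}
q_\sigma(x,y)={}&\frac{24\omega r}{9+14\sigma}\,x^2+\frac{14}{13}L\Bigl(y-\frac1{14}-kr\sigma\Bigr)^2-\frac{(rx+y/3)^2}{r+1/3}\\
&+\theta\,(x-y)(x-y+2kr\sigma)+\ell\,(x-y)+\Bigl(m+\frac2{13}L\Bigr)y\\
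&+(1-\omega)r^2+\frac{r-1}{12}+L\Bigl(\frac{1-r}{14}+(2k-1)r\sigma-\frac{72}{91}k^2r^2\Bigr),
\end{aligned}
\end{equation}
where $\ell=\frac12\dot m+\theta\bigl(\frac{12}{13}-\frac67kr\bigr)$.

\begin{lemma}\label{lem:reduce}
If $a>0$, $b=1$ and $\tr W=1$, then $\cE\geq\inf_{\sigma,x,y}q_\sigma(x,y)$.
\end{lemma}

\begin{proof}
Here $a^2=r$, $\xi=rx$, $Wv=y$ and $z=0$. The tensor $Y=W-\frac1{14}I-kU$ is trace-free. By Lemma \ref{lem:tensor}(1) and (2),
\begin{align*}
|W|^2-2k\langle U,W\rangle&=\frac1{14}+|Y|^2-k^2|U|^2\\
&\geq\frac1{14}+\frac{14}{13}\sum_i\Bigl(y_i-\frac{v_i}{14}-kr\sigma_iv_i\Bigr)^2-\frac{72}{91}k^2r^2 .
\end{align*}
Moreover,
\[
|T|^2\geq\sum_i\frac{24r\,x_i^2}{9+14\sigma_i},\qquad
U(v,v)=r\sum_i\sigma_iv_i^2,\qquad |Av|^2=U(v,v)+\frac r{14}.
\]

Insert these relations in \eqref{eq:E}. The remaining multiples of $\langle x,v\rangle$ and $\langle y,v\rangle$ have coefficients
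\[
\ell_x=(1-\omega)r-\tfrac{12}7kLr+\dot\psi,\qquad \ell_y=L+\tfrac13+2\psi-\dot\psi .
\]
The definition of $\psi$ gives $\ell_x+\ell_y=m+\frac2{13}L$. By \eqref{eq:theta},
\[
\dot\psi=(\omega-1)r+\tfrac{12}7kLr+\tfrac12\dot m+\theta\bigl(\tfrac{12}{13}-\tfrac67kr\bigr),
\]
so $\ell_x=\ell$. Also $(r-\frac14)(r+\frac13)=r^2+\frac{r-1}{12}$. Multiplying the scalar terms by $\sum v_i^2=1$, we obtain
\[
\cE\geq\sum_i\widehat q_{\sigma_i}(x_i,y_i,v_i),
\]
where $\widehat q_\sigma$ is the homogeneous quadratic form in three variables with $\widehat q_\sigma(\cdot,\cdot,1)=q_\sigma$. If $q_\sigma\geq c$ on $\R^2$, then $\widehat q_\sigma(x_i,y_i,v_i)\geq c\,v_i^2$. Summing over $i$ proves the lemma.
\end{proof}

\subsection{The two extreme directions}
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:ends}
For $\sigma=\frac67$ and for $\sigma=-\frac1{14}$, we have
\[
q_\sigma(x,y)\geq\frac1{3000}+\eps\,(1+r^2)\qquad\text{for all }r>0,\ (x,y)\in\R^2 .
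\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:alg}]
By homogeneity and continuity we may assume $a>0$ and $b=1$. By Lemma \ref{lem:reduce}, it suffices to show that $q_{\sigma_0}(x_0,y_0)\geq\eps(1+r^2)$ for all $\sigma_0\in[-\frac1{14},\frac67]$ and $(x_0,y_0)\in\R^2$.

Consider the line through $(\sigma_0,x_0,y_0)$ given by
\[
x(\sigma)=\tau\Bigl(\sigma+\frac9{14}\Bigr),\qquad y(\sigma)=y_0+kr(\sigma-\sigma_0),\qquad \tau=\frac{14x_0}{9+14\sigma_0}.
\]
Along this line the first term of \eqref{eq:q} is affine in $\sigma$ and the second is constant. Hence $q_\sigma(x(\sigma),y(\sigma))$ is a polynomial of degree at most two in $\sigma$, and its $\sigma^2$-coefficient is
\[
\gamma=\theta\,(\tau^2-k^2r^2)-\frac{r^2}{r+1/3}\Bigl(\tau+\frac k3\Bigr)^2 .
\]
We have $(r+2)^3-6(3r+1)=r^3+6r^2-6r+2>0$, which means that $r^2/(r+\frac13)\geq3\theta$. In addition, $\tau^2-3(\tau+\frac k3)^2\leq\frac{k^2}6$ and $0\leq\theta\leq\frac34r^2$. Therefore
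\[
\gamma\leq\theta k^2\Bigl(\frac16-r^2\Bigr)\leq\frac{k^2}{192}<\frac1{768}.
\]
On an interval of length $\frac{13}{14}$, such a polynomial falls below the smaller of its two end values by at most $\frac14(\frac{13}{14})^2\frac1{768}<\frac1{3000}$. The conclusion now follows from Lemma \ref{lem:ends}.
\end{proof}

\section{First Eigenvalue of Stable Balls}\label{sec:eig}

\subsection{The weighted integral estimate}
The following is the analogue of \cite[Theorem 1.2]{NP} for minimal hypersurfaces of dimension up to $14$, with a free boundary allowed.

\begin{proposition}\label{prop:cacc}
Let $M^n$ be as in Theorem \ref{thm:eigen}, let $\Omega\subset M$ be stable, and let $G>0$ satisfy \eqref{eq:G}. For every Lipschitz $\zeta\geq0$ with compact support in $\Omega$,
\begin{equation}\label{eq:cacc}
\int_MG\zeta^4\bigl(|A|^4+|\nabla\log G|^4\bigr)\leq C\int_MG\bigl(|\nabla\zeta|^4+z^2\zeta^4\bigr).
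\end{equation}
\end{proposition}

\begin{proof}
Put $Z=(a^4+b^4+|T|^2+|W|^2)^{1/2}$, and note that $|z|\leq CZ$. We first work at a point where $(A,v)\neq(0,0)$. The tensor $W+\frac znI$ has trace $b^2$. By the homogeneity described after \eqref{eq:E}, replacing $W$ with this tensor changes $\cE$ by at most $C|z|Z$. Thus \eqref{eq:master} and Proposition \ref{prop:alg} give
\[
J+\dive_GX\geq\eps\,(a^4+b^4)-C|z|Z .
\]
For $X_0=\xi+Wv+zv$, Lemma \ref{lem:id} and Young's inequality give
\[
\dive_GX_0\geq\tfrac12Z^2-C(a^4+b^4)-z^2 .
\]
Hence, if $\widetilde X=X+\eps_1X_0$ with $\eps_1>0$ a small universal constant, then
\begin{equation}\label{eq:coercive}
J+\dive_G\widetilde X\geq\eps Z^2-Cz^2 .
\end{equation}
At almost every point of the set $\{A=0,\ v=0\}$, the derivatives of $A$, $v$, $f$ and $\widetilde X$ vanish, and so does $z$. Thus \eqref{eq:coercive} holds almost everywhere in $\Omega$.

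Now take $\varphi=G^{1/2}f\zeta^2$ in \eqref{eq:stab}. We have
\[
\nabla\varphi=G^{1/2}\bigl(\zeta^2(\nabla f-\tfrac12fv)+2f\zeta\nabla\zeta\bigr),
\]
with $f\leq CZ^{1/2}$ and $|\nabla f-\frac12fv|\leq CZ$. It follows that
\[
\int_MG\zeta^4J\leq C\int_MG\bigl(\zeta^3|\nabla\zeta|Z^{3/2}+\zeta^2|\nabla\zeta|^2Z\bigr).
\]
By Lemma \ref{lem:bdry}, along the boundary
\[
\langle\widetilde X,\eta\rangle=-(\omega+\eps_1)\bigl(a^2+nA(\eta,\eta)^2\bigr)-(L+\eps_1)b^2\leq0 .
\]
Since $|\widetilde X|\leq CZ^{3/2}$, the divergence theorem gives
\[
\int_MG\zeta^4\dive_G\widetilde X\leq C\int_MG\zeta^3|\nabla\zeta|Z^{3/2}.
\]
Add the two integral inequalities and use \eqref{eq:coercive}. Young's inequality absorbs the terms containing $Z$ into $\int G\zeta^4Z^2$, and \eqref{eq:cacc} follows.
\end{proof}

\subsection{Comparison of concentric balls}
Fix $p\in M$ and put $\Lambda(R)=R^2\lambda_1(B_R(p))$.

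\begin{lemma}\label{lem:iterate}
If $B_R(p)$ is stable, then $\Lambda(R)\leq C\bigl(1+\Lambda(R/4)\bigr)^{3/4}$.
\end{lemma}

\begin{proof}
The only property of $M$ used here, besides completeness, is \eqref{eq:cacc}. That inequality is invariant under constant rescalings of the metric, so we may assume $R=1$. Write $B_s=B_s(p)$ and $\lambda=\lambda_1(B_1)$. By completeness, $B_1$ has compact closure.

Choose a smooth function $0\leq\chi\leq1$ which equals $1$ on $B_{1/4}$ and is supported in $B_{1/3}$. Let $\mathcal H$ be the closure in $H^1$ of the Lipschitz functions with compact support in $B_1$, and set
\[
\beta=\inf_{\varphi\in\mathcal H}\frac{\int(|\nabla\varphi|^2+\varphi^2)}{\int\chi\varphi^2}.
\]
Then $1\leq\beta\leq1+16\Lambda(1/4)$. By Rellich's theorem, the infimum is attained by some $G\geq0$, and
\begin{equation}\label{eq:weak}
\int\langle\nabla G,\nabla\varphi\rangle+\int G\varphi=\beta\int\chi G\varphi\qquad\text{for all }\varphi\in\mathcal H .
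\end{equation}
By elliptic regularity, $G$ is smooth in $B_1$ up to $\p M$ and satisfies \eqref{eq:G} with $z=1-\beta\chi$. It is positive by the strong maximum principle and the Hopf lemma. Normalize $G$ by $\beta\int\chi G=1$.

Take $\varphi=\min\{jG,1\}$ in \eqref{eq:weak}, discard the nonnegative gradient term, and let $j\to\infty$. This gives $\int G\leq1$, and hence
\[
\int z^2G\leq2\int G+2\beta^2\int\chi G\leq4\beta .
\]
Let $\zeta=\min\{1,(2-3d(p,\cdot))_+\}$, so that $\zeta=1$ on $B_{1/3}$ and $|\nabla\zeta|\leq3$. Put
\[
I_0=\int G\zeta^4,\qquad I_4=\int G\zeta^4b^4 .
\]
Proposition \ref{prop:cacc} gives $I_4\leq C\beta$. Testing the definition of $\lambda$ with $G^{1/2}\zeta^2$, we find
\[
\lambda I_0\leq\int G\bigl|2\zeta\nabla\zeta-\tfrac12\zeta^2v\bigr|^2
\leq72\int G\zeta^2+\tfrac12\int G\zeta^4b^2
\leq\bigl(72+\tfrac12I_4^{1/2}\bigr)I_0^{1/2}.
\]
Thus $\lambda^2I_0\leq C\beta$.

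On the other hand, \eqref{eq:weak} with $\varphi=\zeta^4$, H\"older's inequality and $\int G\leq1$ give
\[
1=I_0+\int\langle\nabla G,\nabla\zeta^4\rangle\leq I_0+12\int G\zeta^3b\leq I_0+12\,I_4^{1/4}I_0^{1/2}.
\]
Multiplying by $\lambda^2$, we obtain $\lambda^2\leq C\beta+C\beta^{3/4}\lambda$. Since $\beta\geq1$, this implies $\lambda\leq C\beta^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Every concentric ball of smaller radius is also stable. Lemma \ref{lem:iterate} and Young's inequality give a universal constant $C_1$ such that
\[
\Lambda(s)\leq\tfrac12\Lambda(s/4)+C_1\qquad\text{for }0<s\leq R .
\]
Therefore $\Lambda(R)\leq2^{-j}\Lambda(4^{-j}R)+2C_1$ for every $j$. The metric is smooth near $p$, so the test function $(1-2d(p,\cdot)/s)_+$ shows that $\Lambda(s)$ stays bounded as $s\to0$. Letting $j\to\infty$ gives $\Lambda(R)\leq2C_1=:C_0$.
\end{proof}

\section{Diameter Estimate and Proof of Main Theorem}\label{sec:proof}

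It remains to bound the first eigenvalue from below. The following lemma is a special case of \cite[Proposition 2.3]{LR}, up to the value of the constant.

\begin{lemma}\label{lem:gap}
Let $M^n\to\B^{n+1}$, $n\geq2$, be a two-sided free boundary minimal immersion, with $\p M$ possibly empty. Every stable set $\Omega\subset M$ satisfies $\lambda_1(\Omega)\geq\frac12$.
\end{lemma}

\begin{proof}
The tangential part $F^\top$ of the position vector satisfies $\dive F^\top=n$ and $|F^\top|\leq1$, and it equals $\eta$ on $\p M$. For $\varphi$ with compact support in $\Omega$, the divergence theorem and the inequality $Q(\varphi)\geq0$ give
\[
n\int_M\varphi^2=\int_{\p M}\varphi^2-2\int_M\varphi\,\langle F^\top,\nabla\varphi\rangle
\leq2\int_M|\nabla\varphi|^2+\int_M\varphi^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $R_0=2\sqrt{C_0}$. A stable ball of radius $R_0$ would satisfy $\lambda_1\leq\frac14$ by Theorem \ref{thm:eigen}, and $\lambda_1\geq\frac12$ by Lemma \ref{lem:gap}. So no such ball exists. In particular, $M$ is not stable.

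Suppose that $\ind(M)=i<\infty$ and $\diam(M)>2R_0i$. Since $M$ is connected, there are points $p_0,\dots,p_i$ with $d(p_0,p_j)=2R_0j$. The balls $B_{R_0}(p_j)$ are pairwise disjoint, and each supports a function on which $Q$ is negative. These functions span a space of dimension $i+1$ on which $Q$ is negative definite, a contradiction. Hence $\diam(M)\leq2R_0\ind(M)$. If the index is finite, then $M$ is complete and bounded, and therefore compact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:other}]
In $\Sph^{n+1}$, the stability inequality gives $\lambda_1(\Omega)\geq n$ for every stable set $\Omega$. The preceding proof then applies unchanged and gives (1).

For (2), suppose that the image is bounded. After a dilation it lies in the open unit ball. The preceding proof, with $\p M=\emptyset$, shows that $M$ is closed. This is impossible, since $\Delta|F|^2=2n$.
\end{proof}

\section{Appendix: the two polynomial inequalities}

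Here we prove Lemma \ref{lem:ends}. Using
\[
\frac{(rx+y/3)^2}{r+1/3}=rx^2+\frac{y^2}3-\frac r{3r+1}(x-y)^2,
\]
we rewrite \eqref{eq:q} as
\[
q_\sigma=Sx^2+N(x-y)^2+Ky^2+P(x-y)-\Gamma y+E,
\]
where
\begin{gather*}
S=\frac{24\omega r}{9+14\sigma}-r,\qquad N=\theta+\frac r{3r+1},\qquad K=\frac{14}{13}L-\frac13,\\
P=\ell+2\theta kr\sigma,\qquad\Gamma=\frac{28}{13}kLr\sigma-m,\\
E=(1-\omega)r^2+\frac{r-1}{12}+L\Bigl[\frac1{13}-\frac r{14}+\Bigl(\frac{28}{13}k-1\Bigr)r\sigma+\frac{14}{13}k^2r^2\Bigl(\sigma^2-\frac{36}{49}\Bigr)\Bigr].
\end{gather*}
In the variables $(x-y,y)$, the quadratic part has matrix $\left(\begin{smallmatrix}N+S&S\\S&K+S\end{smallmatrix}\right)$, with determinant $D=NK+S(N+K)$. If $K+S>0$ and $D>0$, then
\begin{equation}\label{eq:min}
\min_{x,y}q_\sigma=E-\frac{KP^2+N\Gamma^2+S(P+\Gamma)^2}{4D}.
\end{equation}

Put $t=r/2$ and $V=1+t$. Then
\[
N=\frac{t\,(2+9t+24t^2+2t^3)}{V^3(1+6t)},\qquad K=\frac{353+706t+38t^2}{390\,V^2}.
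\]
For $\sigma=\frac67$, substituting \eqref{eq:mult} gives
\begin{align*}
V^2S/t&=-\tfrac67,\\
V^3P/t&=\tfrac{13}{20}+\tfrac{1227}{260}t+\tfrac{642}{175}t^2+\tfrac25t^3,\\
V^2\Gamma&=-\tfrac1{10}+\tfrac{7723}{6500}t+\tfrac{4349}{1625}t^2+\tfrac{502}{1625}t^3,\\
V^2E&=\tfrac1{195}+\tfrac{3611}{45500}t+\tfrac{94897}{45500}t^2+\tfrac{77309}{68250}t^3+\tfrac12t^4 .
\end{align*}
For $\sigma=-\frac1{14}$, it gives
\begin{align*}
V^2S/t&=1+\tfrac{13}2t+\tfrac{13}4t^2,\\
V^3P/t&=\tfrac{13}{20}+\tfrac{1227}{260}t-\tfrac{42}{25}t^2+\tfrac25t^3,\\
V^2\Gamma&=-\tfrac1{10}-\tfrac{6629}{6500}t-\tfrac{2827}{1625}t^2-\tfrac{746}{1625}t^3,\\
V^2E&=\tfrac1{195}+\tfrac{23}{3250}t+\tfrac{1260743}{1137500}t^2-\tfrac{951871}{1706250}t^3+\tfrac{9203}{43750}t^4 .
\end{align*}
In both cases $K+S>0$, since $\frac{706}{390}>\frac67$. Define
\begin{align*}
\mathcal D&=\frac{V^5(1+6t)}t\,D,\\
\mathcal P&=\frac{V^8(1+6t)}t\Bigl[4D\Bigl(E-\frac1{3000}\Bigr)-KP^2-N\Gamma^2-S(P+\Gamma)^2\Bigr].
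\end{align*}
These are polynomials in $t$ with rational coefficients. The table lists the coefficient of $t^j$, rounded \emph{down} to three decimal places. Blank entries are exactly zero.
\[
\begin{array}{c|rr|rr}
 &\multicolumn{2}{c|}{\sigma=6/7}&\multicolumn{2}{c}{\sigma=-1/14}\\
j&\mathcal D&\mathcal P&\mathcal D&\mathcal P\\ \hline
0&1.034&0.008&2.715&0.022\\
1&3.069&0.140&27.796&-0.465\\
2&14.895&1.514&134.301&0.538\\
3&15.667&-11.875&291.451&43.756\\
4&3.743&7.066&327.976&388.500\\
5&0.194&57.584&132.511&1223.377\\
6& &13.195&8.400&1688.310\\
7& &-23.979& &1109.708\\
8& &1.909& &-264.564\\
9& &2.086& &-207.659\\
10& &0.105& &90.221\\
11& & & &6.999
\end{array}
\]
In particular $D>0$ for $t>0$, and \eqref{eq:min} becomes
\begin{equation}\label{eq:ratio}
\min_{x,y}q_\sigma-\frac1{3000}=\frac{\mathcal P}{4V^3\mathcal D}.
\end{equation}
We bound $\mathcal P$ from below by the inequality of arithmetic and geometric means.

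\medskip
\emph{The case $\sigma=\frac67$.} By the table, $\mathcal P-0.008-0.1t^{10}$ is at least
\[
0.14t+1.5t^2-11.9t^3+7t^4+57t^5+13t^6-24t^7+1.9t^8+2t^9 .
\]
We always have $1.5t^2+7t^4\geq6.4t^3$. If $t\leq\frac12$, then
\[
0.14t+57t^5\geq5.6t^3,\qquad 13t^6\geq24t^7 .
\]
If $t\geq\frac12$, then
\[
22t^5\geq5.5t^3,\qquad 35t^5+2t^9\geq16t^7,\qquad 13t^6+1.9t^8\geq9t^7 .
\]
In either range, $\mathcal P\geq0.008+0.1t^{10}$.

\medskip
\emph{The case $\sigma=-\frac1{14}$.} We have
\begin{gather*}
0.01+0.01+43t^3\geq0.47t,\\
245t^8+45t^{10}\geq210t^9,\qquad 1680t^6+45t^{10}\geq(245+265)\,t^8 .
\end{gather*}
Adding these inequalities and comparing with the table gives $\mathcal P\geq0.002+6t^{11}$.

\medskip
In both cases $\mathcal P$ is positive on $[0,\infty)$, and its degree exceeds that of $V^3\mathcal D$ by two. Hence the right-hand side of \eqref{eq:ratio} is at least $\eps(1+r^2)$. This proves Lemma \ref{lem:ends}. \qed

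\end{document}
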